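\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\QH}{\mathbb{Q}^H}
\newcommand{\IQ}{{}^\pi\mathbb{Q}^H}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}{\xrightarrow{+1}}

\title{Parabolic Kazhdan-Lusztig polynomials\\ and pointwise purity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Kashiwara and Tanisaki on the local
intersection cohomology of Schubert varieties in Kac-Moody partial flag
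manifolds. One induction along $\BP^1$-bundles treats the finite-codimensional
and the finite-dimensional varieties together. It invokes no contracting torus
action, no resolution of singularities and no decomposition theorem.
\end{abstract}

\section{Introduction}

The Kazhdan-Lusztig polynomials $P_{y,w}$ of a Coxeter system $(W,S)$ and their
inverses $Q_{y,w}$ go back to \cite{KL1}, \cite{KL2}. Let $J\subset S$, let
$W_J$ be the subgroup it generates, and let $W^J$ be the set of shortest
representatives of $W/W_J$. Deodhar~\cite{D} attached to $y\leq w$ in $W^J$ two
parabolic polynomials $P^{J,a}_{y,w}$, where $a\in\{q,-1\}$, and these have
inverses $Q^{J,a}_{y,w}$. We label them as in Kashiwara-Tanisaki~\cite{KT} (see
\S\,\ref{sec:KL}). A third subscript $k$ denotes the coefficient of $q^k$.

Suppose that $W$ is the Weyl group of a symmetrizable Kac-Moody Lie algebra
$\Gg$. Let $X$ be the flag manifold of Kashiwara~\cite{K}, let $Y$ be the partial
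flag manifold of type $J$, and let $\pi:X\to Y$ be the projection. Write $1_X$,
$1_Y$ for the base points and $B$, $B^-$ for the two opposite Borel subgroups.
The Schubert cells
\[
X^w=B^-w1_X,\quad Y^w=B^-w1_Y\qquad\text{and}\qquad X_w=Bw1_X,\quad Y_w=Bw1_Y
\]
have codimension $\ell(w)$ and dimension $\ell(w)$ respectively. Here $w\in W$
for $X$, and $w\in W^J$ for $Y$. For a cell $C$, let $\QH_C$ be the constant
Hodge complex extended by zero, and let $\IQ_C$ be the intersection complex of
$\overline C$, normalized to agree with $\QH_C$ on $C$. Both become Hodge modules
after the shift $[-\ell(w)]$ for the first kind of cell, and $[\ell(w)]$ for the
second.

The purpose of this paper is to give a simpler proof of the following two
results, which are Theorems 1.3 and 1.4 of \cite{KT}.

\begin{theorem}\label{thm:1}
Let $w\leq y$ in $W^J$ and $k\in\BZ$.
\begin{itemize}
\item[\rm(i)] $H^{2k+1}(\IQ_{Y^w})_{y1_Y}=0$ and
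$H^{2k}(\IQ_{Y^w})_{y1_Y}\cong\QH(-k)^{\oplus Q^{J,-1}_{w,y,k}}$.
\item[\rm(ii)] $\IQ_{Y^y}[-\ell(y)](-k)$ occurs exactly $P^{J,-1}_{w,y,k}$ times
as a composition factor of $\QH_{Y^w}[-\ell(w)]$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:2}
Let $y\leq w$ in $W^J$ and $k\in\BZ$.
\begin{itemize}
\item[\rm(i)] $H^{2k+1}(\IQ_{Y_w})_{y1_Y}=0$ and
$H^{2k}(\IQ_{Y_w})_{y1_Y}\cong\QH(-k)^{\oplus P^{J,q}_{y,w,k}}$.
\item[\rm(ii)] $\IQ_{Y_y}[\ell(y)](-k)$ occurs exactly $Q^{J,q}_{y,w,k}$ times
as a composition factor of $\QH_{Y_w}[\ell(w)]$.
\end{itemize}
\end{theorem}

We have stated Theorem~\ref{thm:2}\,(ii) as in \cite[Corollary 5.5]{KT}. The
introduction of the arXiv version of \cite{KT} has $Q^{J,-1}$ at this place,
which is a misprint: it already fails for $Y=\BP^2$.

The proofs known to us have two parts. The first matches Verdier duality with the
involution of the Hecke algebra, and comes down to a computation for one simple
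reflection. It determines only the alternating sum of the stalk cohomology
groups. The second part is pointwise purity: the $i$-th group has weight exactly
$i$, so that nothing cancels. For both parts \cite{KT} refers to the arguments of
\cite{KL2} and \cite{KT1}.

Two methods are in use for purity. That of Kazhdan-Lusztig~\cite{KL2} contracts a
transversal slice by a one-parameter subgroup and compares the stalk with the
global cohomology of the slice. See Bezrukavnikov-Yun~\cite{BY} for a Kac-Moody
version and Proudfoot~\cite{P} for an axiomatic one. The other method applies the
decomposition theorem to a Bott-Samelson resolution (Springer~\cite{Sp}; see also
Soergel-Wendt~\cite{SW}). It starts from a closed cell, and there is none among
the $X^w$ when $W$ is infinite.

Our point is that the second part needs no geometry of its own. Let $j$ be the
inclusion of a cell. If the computation for a simple reflection is written with
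distinguished triangles, it builds the stalks of $j_*\QH$ by extensions and
cones, and both operations preserve lower bounds on weights. An intersection
complex is in turn built from the complexes $j_*\QH$ and the duals of its own
stalks. Hence the upper bound on its weights, valid on any variety, forces the
matching lower bound (Proposition~\ref{prop:crit}). Moreover, the triangles for
the two kinds of cells are transposes of each other, so that one induction
(Lemma~\ref{lem:ind}) serves both theorems. The case $J=\emptyset$ is proved
along the way.

The individual tools are not new. The triangle \eqref{eq:push} is the one used to
show inductively that Bott-Samelson complexes have pure stalks \cite{Sp},
\cite{SW}. Exact sequences of Hodge structures lifting the recursion for the
$R$-polynomials appear, for open Richardson varieties, in Virk~\cite{V}. The
identification of the stalks by a recursion and a degree bound is from
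\cite{KL2}, and the view of $P$ and $Q$ as the right and left solutions for one
kernel is explained in \cite{P}. What we have not found in the literature is the
derivation of purity just described.

When $W_J$ is infinite, \cite{KT} leaves the construction of the scheme $Y$ open
and takes its basic properties for granted. We supply them in an appendix, so
that Theorem~\ref{thm:1} is unconditional for every $J$.

\section{Kazhdan-Lusztig polynomials}\label{sec:KL}

Let $H$ be the Hecke algebra of $(W,S)$ over $\BZ[q,q^{-1}]$. It has a basis
$\{T_w\}$, with $T_xT_y=T_{xy}$ when lengths add and $(T_s+1)(T_s-q)=0$ for
$s\in S$. It has a ring involution given by $\overline q=q^{-1}$ and
$\overline{T_s}=T_s^{-1}$.

For $a\in\{q,-1\}$ let $H^{J,a}=H/\sum_{s\in J}H(T_s-a)$. The involution descends
to $H^{J,a}$. The images $T^{J,a}_x$ of the $T_x$ with $x\in W^J$ form a basis,
and $T_{xu}$ maps to $a^{\ell(u)}T^{J,a}_x$ for $u\in W_J$. By \cite{KL1} and
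\cite{D}, for each $w\in W^J$ there is exactly one element
$C^{J,a}_w=\sum_{y\leq w}P^{J,a}_{y,w}T^{J,a}_y$ with $P^{J,a}_{y,w}\in\BZ[q]$
such that
\begin{equation}\label{eq:KL}
\overline{C^{J,a}_w}=q^{-\ell(w)}C^{J,a}_w,\quad P^{J,a}_{w,w}=1,\quad
\deg P^{J,a}_{y,w}<\tfrac12(\ell(w)-\ell(y))\ \text{ for }y<w.
\end{equation}
We regard $P^{J,a}$ as a matrix, triangular for the Bruhat order. Let $\eps$ be
the diagonal matrix with entries $(-1)^{\ell(w)}$. The inverse polynomials are
the entries of
\begin{equation}\label{eq:Q}
Q^{J,a}=\eps\,(P^{J,a})^{-1}\eps .
\end{equation}
They lie in $\BZ[q]$ and satisfy the last two conditions in \eqref{eq:KL}, since
these are preserved by inversion. For $J=\emptyset$ we omit the superscripts.

Define triangular matrices $\rho$ and $\rho^J$ by
\[
q^{\ell(w)}\overline{T_w}=\sum_{x\in W}\rho_{x,w}T_x,\qquad
q^{\ell(w)}\overline{T^{J,q}_w}=\sum_{x\in W^J}\rho^J_{x,w}T^{J,q}_x .
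\]
Up to sign, the $\rho_{x,w}$ are the $R$-polynomials of \cite{KL1}. We have
$\rho_{x,e}=\delta_{x,e}$ and
\begin{equation}\label{eq:rhoJ}
\rho^J_{x,w}=\sum_{u\in W_J}q^{\ell(u)}\rho_{xu,w}.
\end{equation}
Let $s\in S$, $x<xs$ and $w<ws$. From $q\overline{T_s}=(T_s+1)-q$ and
$T_{xs}(T_s+1)=qT_x(T_s+1)=q(T_x+T_{xs})$ we get
\begin{equation}\label{eq:rho}
\rho_{z,ws}=(\rho_{x,w}+q\rho_{xs,w})-q\rho_{z,w}\qquad\text{for }z\in\{x,xs\}.
\end{equation}

For a triangular matrix $A$ put
$A^\dagger_{x,w}=q^{\ell(w)-\ell(x)}\overline{A_{x,w}}$, so that
$(AA')^\dagger=A^\dagger A'^\dagger$. The following identities are known
(\cite{KL1}, \cite{KL2}, \cite{D}, Soergel~\cite{So}). We include the proofs.

\begin{lemma}\label{lem:alg}
\begin{itemize}
\item[\rm(i)] $P^{J,q}=\rho^J\,(P^{J,q})^\dagger$.
\item[\rm(ii)] $Q=Q^\dagger\rho$.
\item[\rm(iii)] $Q^{J,-1}_{w,y}=Q_{w,y}$ for $w\leq y$ in $W^J$.
\end{itemize}
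\end{lemma}

\begin{proof}
(i) This is the first condition in \eqref{eq:KL}, written in coordinates.

(ii) The algebra involution $T_s\mapsto-qT_s^{-1}$ of $H$ sends $T_w$ to
$(-q)^{\ell(w)}\overline{T_w}$, so its matrix is $\rho\eps$. Hence
$\eps\rho^{-1}\eps=\rho$. Now invert $P=\rho P^\dagger$ and conjugate by $\eps$.

(iii) For $w\in W$, the image of $C_w$ in $H^{J,-1}$ satisfies the first
condition in \eqref{eq:KL}. Its coefficient at $x\in W^J$ is
$r_x=\sum_{u\in W_J}(-1)^{\ell(u)}P_{xu,w}$, which has degree less than
$\frac12(\ell(w)-\ell(x))$ if $x<w$. So the image is $C^{J,-1}_w$ when
$w\in W^J$. It is zero otherwise, because a maximal $x$ with $r_x\neq0$ would
satisfy $r_x=q^{\ell(w)-\ell(x)}\overline{r_x}$, against the degree bound. Now
project $T_y=\sum_w(-1)^{\ell(y)-\ell(w)}Q_{w,y}C_w$ to $H^{J,-1}$ and compare
with \eqref{eq:Q}.
\end{proof}

\section{Hodge modules}\label{sec:HM}

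Varieties are separated and of finite type over $\mathbb C$. Let $D(Z)$ be the
bounded derived category of mixed Hodge modules on a variety $Z$
(Saito~\cite{Sa}). We use the six operations and the duality $\BD$, with base
change and the triangles of an open-closed decomposition. Passing to the
underlying constructible complex commutes with these operations and reflects
isomorphisms. Put $K\{n\}=K(-n)[-2n]$, so that $\BD\QH_Z=\QH_Z\{-n\}$ when $Z$ is
smooth of dimension $n$. We say that $K$ is \emph{built from} $K_1,\dots,K_m$ if
it is an iterated extension of these objects, each used once.

Let $R=\bigoplus_kR_k$ be the Grothendieck ring of mixed Hodge structures, graded
by weight. Put $q=[\QH(-1)]\in R_2$. Duality gives an involution
$r\mapsto\overline r$ with $\overline{R_k}=R_{-k}$. For $V\in D(\pt)$ put
$[V]=\sum_i(-1)^i[H^iV]$, so that $[V\{n\}]=q^n[V]$. Write $V\geq0$ (resp.\
$V\leq0$) if each $H^iV$ has weights $\geq i$ (resp.\ $\leq i$). The two
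conditions are exchanged by $\BD$, and each is stable under $\{n\}$ and tensor
products. The long exact cohomology sequence shows:
\begin{equation}\label{eq:wt}
\begin{gathered}
\text{if $V'\to V\to V''\tri$ is distinguished and $V'\geq0$,}\\
\text{then $V\geq0$ if and only if $V''\geq0$.}
\end{gathered}
\end{equation}

Call $Z$ \emph{cellular} if a connected algebraic group acts on it with finitely
many orbits $Z_x$, the \emph{cells}, each isomorphic to an affine space. Write
$x\preceq y$ if $Z_x\subset\overline{Z_y}$. With $j_x:Z_x\to Z$ the inclusion,
put
\[
\Delta_x=j_{x!}\QH_{Z_x},\qquad\nabla_x=j_{x*}\QH_{Z_x},\qquad\IC_x=\IQ_{Z_x}.
\]
After the shift $[\dim Z_x]$ these are Hodge modules, since $j_x$ is affine, and
the last one is irreducible.

If $K$ is one of these complexes, its cohomology sheaves are locally constant on
each cell $Z_x$, by equivariance. As $Z_x$ is contractible, the adjunction map
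$f^*f_*j_x^*K\to j_x^*K$ for $f:Z_x\to\pt$ is an isomorphism. Thus
\begin{equation}\label{eq:const}
j_x^*K\cong K|_x\otimes\QH_{Z_x},
\end{equation}
where $K|_x\in D(\pt)$ is the stalk at any point of $Z_x$. We have
$\nabla_x|_x=\QH$, and $\nabla_y|_x=0$ unless $x\preceq y$.

By the open-closed triangles, any $K\in D(Z)$ is built from the $j_{x!}j_x^*K$,
and also from the $j_{x*}j_x^!K$. The first description gives, in the
Grothendieck group,
\begin{equation}\label{eq:K0}
[\IC_w]=\sum_x\,[\IC_w|_x]\,[\Delta_x].
\end{equation}
Finally we need three general properties of intersection complexes \cite{Sa}:
self-duality, the upper bound on weights, and the support condition. They read
\begin{equation}\label{eq:IC}
\begin{gathered}
\BD\,\IC_w\cong\IC_w\{-\dim Z_w\},\qquad\IC_w|_x\leq0,\\
H^i(\IC_w|_x)=0\quad\text{for $x\prec w$ and $i\geq\dim Z_w-\dim Z_x$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:crit}
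Let $Z$ be cellular, with $\nabla_y|_x\geq0$ for all $x,y$. Fix $w$ and put
$d(x)=\dim Z_w-\dim Z_x$. Let $F_x=\sum_kF_{x,k}q^k\in\BZ[q]$ be given for
$x\preceq w$, with $F_w=1$, $\deg F_x<d(x)/2$ for $x\prec w$, and
\begin{equation}\label{eq:rec}
F_x=\sum_{x\preceq y\preceq w}[\nabla_y|_x]\;q^{d(y)}\,\overline{F_y}.
\end{equation}
Then $H^{2k+1}(\IC_w|_x)=0$ and $H^{2k}(\IC_w|_x)\cong\QH(-k)^{\oplus F_{x,k}}$.
\end{proposition}

\begin{proof}
Put $V_x=\IC_w|_x$. By \eqref{eq:const} and \eqref{eq:IC},
\[
j_y^!\IC_w\cong\BD\,j_y^*\,\BD\,\IC_w\cong(\BD V_y)\{d(y)\}\otimes\QH_{Z_y}.
\]
Since $\IC_w$ is built from the $j_{y*}j_y^!\IC_w$, it follows that
\begin{equation}\label{eq:key}
V_x\ \text{ is built from the }\ \nabla_y|_x\otimes(\BD V_y)\{d(y)\},
\qquad x\preceq y\preceq w.
\end{equation}
All these terms are $\geq0$, because $V_y\leq0$. So $V_x\geq0$ as well as
$V_x\leq0$, which means that $H^iV_x$ is pure of weight $i$.

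By \eqref{eq:key} the classes $[V_x]$ also satisfy \eqref{eq:rec}. We show
$[V_x]=F_x$ by induction on $d(x)$, the case $x=w$ being clear. For $x\prec w$
put $r=[V_x]-F_x$. Subtracting the two recursions gives $r=q^{d(x)}\overline r$.
The left side has weights $<d(x)$ by \eqref{eq:IC} and the degree bound, so the
right side has weights $>d(x)$. Hence $r=0$.

Separating the weights, we get $[H^{2k+1}V_x]=0$ and $[H^{2k}V_x]=F_{x,k}q^k$.
The class of a Hodge structure determines its Hodge numbers, and a Hodge
structure of type $(k,k)$ is a sum of copies of $\QH(-k)$.
\end{proof}

It remains to compute the stalks $\nabla_y|_x$.

\begin{lemma}\label{lem:fib}
Let $p:Z\to Z'$ be a proper morphism of cellular varieties which makes each cell
$Z_x$ a locally trivial $\BA^{r(x)}$-bundle over a cell $Z'_{p(x)}$. Let $Z'_b$,
$Z'_c$ be cells of $Z'$ and put $E=\nabla_b|_c$.
\begin{itemize}
\item[\rm(i)] If $p(z)=b$, then $E$ is built from the $\nabla_z|_x\{r(x)\}$ with
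$p(x)=c$.
\item[\rm(ii)] Suppose that $p$ is a $\BP^1$-bundle and that over each cell $c$
lie exactly two cells $c^0$, $c^1$, with $r(c^i)=i$. Then there are distinguished
triangles
\begin{align}
&\nabla_z|_{c^1}\{1\}\to E\to\nabla_z|_{c^0}\tri&&\text{for }z\in\{b^0,b^1\},
\label{eq:push}\\
&\nabla_{b^0}|_z\{1\}\to E\to\nabla_{b^1}|_z\tri&&\text{for }z\in\{c^0,c^1\}.
\label{eq:pull}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $p_*\nabla_z\cong\nabla_b$, since $Z_z\to Z'_b$ is an affine space
bundle. By proper base change, $E$ is the cohomology of $\nabla_z$ on the fibre
over a point of $Z'_c$. This fibre is compact, and it meets each $Z_x$ with
$p(x)=c$ in an $\BA^{r(x)}$. By \eqref{eq:const}, the compactly supported
cohomology of that piece is $\nabla_z|_x\{r(x)\}$.

(ii) The triangle \eqref{eq:push} is (i) for $\BP^1=\BA^1\sqcup\pt$. Next, let
$\iota$ be the inclusion of the smooth variety $M=p^{-1}(Z'_b)$ in $Z$. Smooth
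base change gives $p^*\nabla_b\cong\iota_*\QH_M$. The section $Z_{b^0}$ is a
smooth divisor in $M$ with complement $Z_{b^1}$. Applying $\iota_*$ to its Gysin
triangle we obtain $\nabla_{b^0}\{1\}\to p^*\nabla_b\to\nabla_{b^1}\tri$, whose
stalk at $z$ is \eqref{eq:pull}.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $N(x,w)\in D(\pt)$ be given for $x,w\in W$, with $N(e,e)=\QH$ and $N(x,e)=0$
for $x\neq e$. Suppose that whenever $s\in S$, $x<xs$ and $w<ws$, there are an
object $E$ and distinguished triangles
\begin{align}
&N(xs,w)\{1\}\to E\to N(x,w)\tri,\label{eq:T1}\\
&N(z,w)\{1\}\to E\to N(z,ws)\tri\qquad\text{for }z\in\{x,xs\}.\label{eq:T2}
\end{align}
Then $N(x,w)\geq0$ and $[N(x,w)]=\rho_{x,w}$ for all $x,w$.
\end{lemma}

\begin{proof}
The claim holds for $w=e$. Assume it for $w$, and let $w<ws$. By \eqref{eq:wt}
and \eqref{eq:T1} we have $E\geq0$ and $[E]=\rho_{x,w}+q\rho_{xs,w}$. By
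\eqref{eq:wt} and \eqref{eq:T2} we have $N(z,ws)\geq0$ and
$[N(z,ws)]=[E]-q\rho_{z,w}$. This is $\rho_{z,ws}$ by \eqref{eq:rho}.
\end{proof}

\section{Finite-codimensional Schubert varieties}\label{sec:FC}

We first recall the geometry by which the objects in Theorem~\ref{thm:1} are
defined. By an \emph{ideal} of $W$ or $W^J$ we mean a finite subset which is
closed downwards in the Bruhat order. Given $s\in S$, every finite subset of $W$
lies in an ideal $\Omega$ with $\Omega s=\Omega$. Let $U^-$ be the pro-unipotent
radical of $B^-$, and let $U^-_l$ be the normal subgroup given by the roots
$-\alpha$ with $\alpha$ of height at least $l$.

\begin{proposition}[{\cite{K}; see \cite[\S4.1]{KT3}, \cite[\S2]{KS}}]\label{prop:X}
Let $\Omega$ be an ideal of $W$ and let $l$ be large.
\begin{itemize}
\item[\rm(i)] The set $X^\Omega=\bigsqcup_{w\in\Omega}X^w$ is open in $X$, and
$Z=U^-_l\backslash X^\Omega$ is a smooth cellular variety for $B^-/U^-_l$. Its
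cells $Z_w=U^-_l\backslash X^w$ have codimension $\ell(w)$, and $x\preceq w$ if
and only if $x\geq w$.
\item[\rm(ii)] If $\Omega s=\Omega$, the projection to the partial flag manifold
of type $\{s\}$ induces a $\BP^1$-bundle $Z\to Z'$ as in
Lemma~\ref{lem:fib}\,{\rm(ii)}. The cells of $Z'$ are indexed by the
$c\in\Omega$ with $c<cs$, and $c^1=c$, $c^0=cs$.
\end{itemize}
\end{proposition}

On $X^\Omega$ the complex $\IQ_{X^w}$ is by definition the pull-back of $\IC_w$
(see \cite{KT1}). By smooth base change, the stalks $\IC_w|_x$ and $\nabla_w|_x$
depend neither on $l$ nor on the ideal $\Omega$ containing $w$ and $x$.

About $Y$ we need only the following facts, which belong to the setting of
\cite{KT}. They are standard for finite $W_J$, and the appendix proves them for
all $J$.

\begin{proposition}\label{prop:Y}
\begin{itemize}
\item[\rm(i)] $Y$ is a separated scheme, $Y=\bigsqcup_{w\in W^J}Y^w$, and
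$\pi^{-1}(Y^w)=\bigsqcup_{u\in W_J}X^{wu}$.
\item[\rm(ii)] Locally on $X$, the map $\pi$ is a projection $V\times\BA^m\to V$
with $V$ open in $Y$ and $m\leq\infty$.
\item[\rm(iii)] Each $Y^y$ is an affine space, possibly of infinite dimension. It
is the subscheme $Y^y\times\{y1_Y\}$ of an open neighbourhood $Y^y\times Y_y$,
which meets every $Y^w$ in $Y^y\times(Y^w\cap Y_y)$.
\end{itemize}
\end{proposition}

On the neighbourhood in (iii), $\QH_{Y^w}$ and $\IQ_{Y^w}$ are the pull-backs of
the corresponding complexes for $Y^w\cap Y_y\subset Y_y$.

\begin{lemma}\label{lem:FC}
On the varieties $Z$ of Proposition~\ref{prop:X} we have $\nabla_x|_w\geq0$ and
$[\nabla_x|_w]=\rho_{x,w}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:ind} to $N(x,w)=\nabla_x|_w$. The initial condition holds
because the cell $Z_e$ is open. For $x<xs$ and $w<ws$, choose an ideal
$\Omega=\Omega s$ containing $x$ and $w$, and take $b=x$, $c=w$ in
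Lemma~\ref{lem:fib}\,(ii). Then \eqref{eq:pull} for $z=w$ is \eqref{eq:T1}, and
\eqref{eq:push} is \eqref{eq:T2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
(i) Choose an ideal of $W$ containing $y$. We apply Proposition~\ref{prop:crit}
to $Z$, with $d(x)=\ell(x)-\ell(w)$ and $F_x=Q_{w,x}$. By Lemma~\ref{lem:FC} the
weight hypothesis holds and \eqref{eq:rec} is Lemma~\ref{lem:alg}\,(ii). Hence
\[
H^{2k+1}(\IQ_{X^w})_{y1_X}=0,\qquad
H^{2k}(\IQ_{X^w})_{y1_X}\cong\QH(-k)^{\oplus Q_{w,y,k}}.
\]
By Proposition~\ref{prop:Y}, $\pi$ is locally a projection and $X^w$ is open and
dense in $\pi^{-1}(Y^w)$. Therefore $\pi^*(\IQ_{Y^w})\cong\IQ_{X^w}$, and (i)
follows from Lemma~\ref{lem:alg}\,(iii).

(ii) The multiplicity may be computed on the open set $\bigsqcup_{x\in\Omega}Y^x$,
where $\Omega$ is an ideal of $W^J$ containing $y$. By
Proposition~\ref{prop:Y}\,(iii) each $\IQ_{Y^v}$ is constant along each cell.
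Filtering by cells as in \eqref{eq:K0} and using (i), we get
$[\IQ_{Y^v}]=\sum_{x\in\Omega}Q^{J,-1}_{v,x}[\QH_{Y^x}]$ for $v\in\Omega$. By
\eqref{eq:Q} this inverts to
\[
[\QH_{Y^w}[-\ell(w)]]=\sum_{x\in\Omega}P^{J,-1}_{w,x}\,[\IQ_{Y^x}[-\ell(x)]].
\]
Multiplication by $q^k$ is the twist $(-k)$, and the classes of the irreducible
Hodge modules form a basis of the Grothendieck group. This gives (ii).
\end{proof}

\section{Finite-dimensional Schubert varieties}\label{sec:FD}

Here the geometry is classical for every $J$.

\begin{proposition}[{see \cite[Chapter VII]{Ku}}]\label{prop:thin}
Let $\Omega$ be an ideal of $W$, and put $X_\Omega=\bigsqcup_{w\in\Omega}X_w$ and
$Y_\Omega=\bigsqcup_{w\in\Omega\cap W^J}Y_w$.
\begin{itemize}
\item[\rm(i)] $X_\Omega$ and $Y_\Omega$ are projective cellular varieties for a
finite-dimensional quotient of $B$. The cell indexed by $w$ has dimension
$\ell(w)$, and $\preceq$ is the Bruhat order.
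\item[\rm(ii)] For $x\in W^J$ and $u\in W_J$, the map $\pi$ makes $X_{xu}$ an
$\BA^{\ell(u)}$-bundle over $Y_x$.
\item[\rm(iii)] If $J=\{s\}$ and $\Omega s=\Omega$, then $X_\Omega\to Y_\Omega$
is a $\BP^1$-bundle, with $c^0=c$ and $c^1=cs$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:FD}
On $Y_\Omega$ we have $\nabla_w|_x\geq0$ and $[\nabla_w|_x]=\rho^J_{x,w}$.
\end{lemma}

\begin{proof}
For $x,w\in W$ let $N(x,w)$ be the stalk $\nabla_w|_x$, computed on any
$X_\Omega$ containing both cells. The initial condition of Lemma~\ref{lem:ind}
holds because $X_e$ is a point. For $x<xs$ and $w<ws$, take $b=w$, $c=x$ in
Lemma~\ref{lem:fib}\,(ii). Then \eqref{eq:push} for $z=w$ is \eqref{eq:T1}, and
\eqref{eq:pull} is \eqref{eq:T2}. So $N(x,w)\geq0$ and $[N(x,w)]=\rho_{x,w}$.

For $x,w\in W^J$, Lemma~\ref{lem:fib}\,(i) shows that the stalk $\nabla_w|_x$ on
$Y_\Omega$ is built from the $N(xu,w)\{\ell(u)\}$ with $u\in W_J$. The lemma now
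follows from \eqref{eq:wt} and \eqref{eq:rhoJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
(i) We apply Proposition~\ref{prop:crit} to $Y_\Omega$, with $w\in\Omega$,
$d(x)=\ell(w)-\ell(x)$ and $F_x=P^{J,q}_{x,w}$. By Lemma~\ref{lem:FD} the weight
hypothesis holds and \eqref{eq:rec} is Lemma~\ref{lem:alg}\,(i).

(ii) By (i) and \eqref{eq:K0} we have
$[\IQ_{Y_v}]=\sum_{x\leq v}P^{J,q}_{x,v}[\QH_{Y_x}]$ for all $v\leq w$ in $W^J$.
By \eqref{eq:Q} this inverts to
\[
[\QH_{Y_w}[\ell(w)]]=\sum_{x\leq w}Q^{J,q}_{x,w}\,[\IQ_{Y_x}[\ell(x)]],
\]
and we read off the multiplicities as before.
\end{proof}

\section*{Appendix. The scheme $Y$ for arbitrary $J$}

Choose a dominant integral weight $\lambda$ with stabilizer $W_J$. Let
$L=\bigoplus_\mu L_\mu$ be the irreducible module of highest weight $\lambda$,
let $v$ be a highest weight vector, and let $\BP$ be the projective space of the
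completion $\prod_\mu L_\mu$. We recall two facts (\cite{K}; see also
\cite[\S1]{Ka}). First, $X$ is covered by the open sets $yU^-1_X\cong U^-$ for
$y\in W$. Second, there is a morphism $\pi:X\to\BP$ with $\pi(1_X)=[v]$,
equivariant for $B^-$ and for the lifts of the elements of $W$. We put $Y=\pi(X)$
and $1_Y=[v]$.

\begin{proof}[Proof of Proposition~\ref{prop:Y}]
For $y\in W$ let $\BP_y\subset\BP$ be the affine chart on which the coordinate of
weight $y\lambda$ is non-zero. A point of $\pi(X^w)=U^-w1_Y$ has a non-zero
component of weight $w\lambda$, and its other components have lower weight. So
$\pi(X^w)$ depends only on the coset $wW_J$, and different cosets give disjoint
sets. This proves the two decompositions in (i). It also shows that
$Y^y\subset\BP_y$ and $Y\cap\BP_e=Y^e$.

Write $U^-=N\rtimes U^-_J$, where $U^-_J$ corresponds to the negative roots
supported on $J$ and $N$ to the others. The group $U^-_J$ fixes $v$, so
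$Y^e=N1_Y$. Let $-\alpha$ be a root of $N$. For $e\in\Gg_\alpha$ and
$f\in\Gg_{-\alpha}$ the invariant form gives $efv=(e,f)(\lambda,\alpha)v$, and
$(\lambda,\alpha)>0$. Hence $f\mapsto fv$ is injective on $\Gg_{-\alpha}$.

For $n=\exp(\sum f_\beta)\in N$, the component of $nv$ of weight $\lambda-\alpha$
is $f_\alpha v$ plus a polynomial in the $f_\beta$ with $\beta$ of smaller
height. By induction on the height, each $f_\alpha$ is a polynomial in the
coordinates of $nv$. Thus $n\mapsto n1_Y$ is a closed embedding $N\to\BP_e$ with
image $Y\cap\BP_e$.

By translation, $Y\cap\BP_y=yN1_Y$ is closed in $\BP_y$ for every $y$. So $Y$ is
locally closed in $\BP$, and with its reduced structure it is a separated scheme.
On $yU^-1_X$ the map $\pi$ is the projection $N\times U^-_J\to N$. This proves
(i) and (ii).

Finally let $y\in W^J$. Then $y$ keeps the roots of $U^-_J$ negative, so all the
$\ell(y)$ positive roots of $yU^-y^{-1}$ occur in $yNy^{-1}$. Splitting the roots
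by sign, we get a product decomposition $yNy^{-1}=N'N''\cong N'\times N''$ with
$N'\subset U^-$ and $N''y1_Y=Y_y$. Hence $Y\cap\BP_y\cong N'\times Y_y$. Each
$Y^w$ is $N'$-stable, so it meets this open set in $N'\times(Y^w\cap Y_y)$. The
points of $Y_y$ involve only weights $\geq y\lambda$, whence
$Y^y\cap Y_y=\{y1_Y\}$ and $Y^y\cong N'$. This proves (iii).
\end{proof}

\end{document}
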